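\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Q}{Question}

\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\DC}{\ensuremath{\mathsf{DC}}}
\newcommand{\AD}{\ensuremath{\mathsf{AD}}}
\newcommand{\ADR}{\ensuremath{\mathsf{AD}_{\mathbb{R}}}}
\newcommand{\BlAD}{\ensuremath{\mathsf{Bl}\text{-}\mathsf{AD}}}
\newcommand{\BlADR}{\ensuremath{\mathsf{Bl}\text{-}\mathsf{AD}_{\mathbb{R}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rk}{\mathrm{rk}}
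\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[A short proof of the equivalence of $\ADR$ and $\BlADR$]{A short proof of the equivalence of Real Determinacy and Real Blackwell Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ikegami and Woodin that $\ADR$ and $\BlADR$ are equivalent in $\ZF$+$\DC$. Apart from textbook facts on measure and ordinal definability, the only result we quote is Vervoort's theorem that Blackwell determinacy makes all sets of reals Lebesgue measurable.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof that allowing the players to randomize does not weaken the axiom of determinacy for games on the reals.

Infinite games of perfect information were studied by Gale and Stewart~\cite{GS} in 1953, and infinite games with mixed strategies by Blackwell~\cite{Bl} in 1969. In 1998, Martin~\cite{Ma} derived the Axiom of Blackwell Determinacy $\BlAD$ from $\AD$ and conjectured the converse. Martin, Neeman, and Vervoort~\cite{MNV} confirmed the conjecture in $\mathrm{L}(\R)$. The version $\BlADR$ for games with real moves was studied by Ikegami, de Kloet, and L\"owe~\cite{IKL}. Answering a question of L\"owe~\cite{Lo}, Ikegami and Woodin~\cite{IW} obtained the theorem which we reprove:

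\begin{Thm}[Ikegami and Woodin]\label{main}
$\ZF$+$\DC$ proves that $\ADR$ holds if and only if $\BlADR$ holds.
\end{Thm}

The proof in~\cite{IW} adapts the argument of Becker~\cite{Be} and Woodin that $\AD$, $\DC$, and uniformization make every set of reals Suslin (see~\cite{La}). It develops a coding lemma for Spector pointclasses, a fine normal measure on $\wp_{\omega_1}(\R)$, the Baire property, $\infty$-Borel codes, and strong $\infty$-Borel codes. It then bounds lengths of wellfounded relations by a generic elementary embedding, and transfers mixed strategies for both players between two games of Becker. Finally, it quotes~\cite{MNV} to get $\AD$ and a theorem of Woodin to get $\ADR$.

We keep the plan of Becker and Woodin, which is to obtain Suslin representations from a bound on ranks, but we need none of the machinery just listed. There are three changes.
\begin{enumerate}
\item The bound on ranks comes from a back-and-forth argument with ordinal definable sets and a pigeonhole argument. No ultrapower or forcing extension is taken.
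\item Becker's games are replaced by one application of Wadge's lemma and the Lebesgue density theorem. No strategy has to be transferred or approximated.\footnote{The transfer of player I's strategy in \cite[\S\,6]{IW} uses a claim that $\mu\mapsto\mu(B)$ is continuous for every set of reals $B$. Dirac measures show that this holds only for clopen $B$. Our proof does not need such a statement.}
\item Winning strategies in real games are obtained directly from optimal ones, without going through $\AD$.
\end{enumerate}
Further borrowed ideas are credited where they appear.

In \S\,\ref{sec:prelim}, we collect the basic consequences of $\BlADR$. In \S\,\ref{sec:generic}, we carry out the back-and-forth argument, and in \S\,\ref{sec:ranks} we deduce the bound on ranks. In \S\,\ref{sec:Suslin}, we construct the Suslin representations. In \S\,\ref{sec:equiv}, we finish the proof of Theorem~\ref{main}. The last section records two questions.

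\section{Preliminaries}\label{sec:prelim}

Our base theory is $\ZF$+$\DC$, in which the usual measure theory of Polish spaces~\cite[\S\,17]{Ke} is available. We write $\R$ for $2^\omega$, $[s]$ for its basic open sets, and $\lambda$ for the coin-tossing measure. We fix homeomorphisms $(p,x)\mapsto\langle p,x\rangle$ from $\R^2$ to $\R$ and $y\mapsto((y)_i)_{i<\omega}$ from $\R$ to $\R^\omega$. For a Polish space $P$, $\Prob(P)$ is the Polish space of Borel probabilities on $P$. A subset of $P$ is \emph{Suslin} if it is the projection of a closed subset of $P\times\kappa^\omega$ for some ordinal $\kappa$, where $\kappa$ is discrete.

For a set $Z$, $\OD_Z$ is the class of sets definable from ordinals and the single parameter $Z$. It has a canonical wellorder, definable from $Z$. The hereditarily $\OD_Z$ sets form a model $\HOD_Z$ of $\ZFC$.

A set is \emph{small} if it is empty or a surjective image of $\R$. Smallness is preserved by subsets, finite unions, and $M\mapsto M^{<\omega}$.

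\subsection{Blackwell games}

We use the definitions of~\cite{IW}. In the game with payoff $A\subseteq\R^\omega$, players I and II alternately play reals, and I wins if the run is in $A$. The axiom $\ADR$ says that in each such game some player has a winning strategy. A \emph{mixed strategy} assigns a countably supported probability on $\R$ to each position at which its owner moves. Mixed strategies for the two players induce a probability on runs. A mixed strategy is \emph{optimal} if its owner wins almost surely against every mixed strategy of the opponent. The axiom $\BlADR$ says that in each such game some player has an optimal strategy.

The axiom $\BlADR$ implies the same statement for moves in $\omega$, which is $\BlAD$, and for moves in $2$: embed the set of moves in $\R$ and declare that the first player to leave it loses.

A \emph{random construction} is a process of $\omega$ steps in which each step, given the history so far, has countably many outcomes with prescribed probabilities. It has only countably many finite histories. When we describe one, we allow arbitrary choices depending on the history; $\DC$ lets us fix these choices level by level.

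\begin{Lem}\label{sample}
Let $\sigma$ be an optimal strategy. Suppose that a random construction produces a run of the game, and that each move of the owner of $\sigma$ is made by a step which draws it from $\sigma(s)$, where $s$ is the position reached. Then the owner of $\sigma$ almost surely wins this run.
\end{Lem}

\begin{proof}
Let $P(s)$ be the probability that the run begins with $s$. If the owner of $\sigma$ moves at $s$, then $P(s\cat r)=P(s)\,\sigma(s)(r)$. At the other positions put $\tau(s)(r)=P(s\cat r)/P(s)$, with a default value if $P(s)=0$. Then $\tau$ is a mixed strategy, and the law of the run is the one induced by $\sigma$ and $\tau$.
\end{proof}

By conditioning on a finite history, the lemma also applies to a game and a strategy chosen during the construction. If countably many games are played in this way, then almost surely all of them are won.

\begin{Lem}[L\"owe~\cite{Lo}]\label{unif}
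Assume $\BlADR$. Then every $Q\subseteq\R^2$ has a uniformizing function.
\end{Lem}

\begin{proof}
Let I play $x$ and II play $y$, later moves being ignored. Player II wins if $x\notin\mathrm{dom}(Q)$ or $(x,y)\in Q$. No strategy for I is optimal, since II can answer correctly one move that has positive probability. So II has an optimal strategy. Send $x$ to the lexicographically least of its most probable replies to $x$.
\end{proof}

\subsection{Measure}

The following is the one result on determinacy that we quote.

\begin{Thm}[Vervoort]\label{LM}
Under $\BlAD$, all sets of reals are Lebesgue measurable.
\end{Thm}

\begin{proof}
See \cite[Theorem~4.3]{Ve}, and \cite[\S\S\,3, 5]{Lo} for the equivalent formulations of $\BlAD$.
\end{proof}

Assume $\BlADR$. By the isomorphism theorem for measures \cite[17.41]{Ke}, every subset of a Polish space is then measurable for every Borel probability. Hence we may form the image $J_*\mu$ of a probability $\mu$ under an arbitrary map $J$ between Polish spaces, and $J_*\mu(B)=\mu(J^{-1}[B])$ for all sets $B$. We also have the following standard fact.

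\begin{Lem}\label{add}
Assume $\BlADR$ and let $\mu\in\Prob(\R)$. Then wellordered unions of $\mu$-null sets are $\mu$-null. Hence $\R$ is not wellorderable, and every ordinal-valued function on $\R$ takes only countably many values off some $\mu$-null set.
\end{Lem}

\begin{proof}
Take a non-null union $Y=\bigcup_{\xi<\alpha}N_\xi$ of null sets with $\alpha$ least, and for $x\in Y$ let $f(x)$ be the least $\xi$ with $x\in N_\xi$. For each $y\in Y$, the set $\{x\in Y\mid f(x)\le f(y)\}$ is null. By Fubini's theorem, $\{(x,y)\in Y^2\mid f(x)\le f(y)\}$ and its mirror image are null. They cover $Y^2$, a contradiction. For the last assertion, discard the null fibers.
\end{proof}

\subsection{Wadge games and small sets}

Continuous maps from $\R$ to $\Prob(\R)$ are coded by reals, so we may list them as $x\mapsto\mu^p_x$ for $p\in\R$. For $C,D\subseteq\R$, we say that $p$ \emph{reduces} $C$ to $D$ if $\mu^p_x(D)=1$ for all $x\in C$ and $\mu^p_x(D)=0$ for all $x\notin C$. We write $C\le D$ if there is such a $p$.

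The next two lemmas are analogues of results of Wadge, Solovay~\cite{So}, and Moschovakis \cite[7D]{Mo}. Versions for Blackwell games also appear in~\cite{IW}.

\begin{Lem}\label{Wadge}
Assume $\BlADR$. For all $C,D\subseteq\R$, either $C\le D$ or $\R\setminus D\le C$.
\end{Lem}

\begin{proof}
Let I and II play $x$ and $y$ bit by bit, with II winning if $x\in C\Leftrightarrow y\in D$. If II has an optimal strategy, the law of its reply to a fixed $x$ depends continuously on $x$ and witnesses $C\le D$. An optimal strategy for I witnesses $\R\setminus D\le C$ in the same way.
\end{proof}

\begin{Lem}\label{small}
Assume $\BlADR$.
\begin{enumerate}
\item For every set $Z$, the family of $\OD_Z$ sets of reals is small.
\item If $\gamma$ is a small ordinal, then $\wp(\gamma)$ is small.
\end{enumerate}
\end{Lem}

\begin{proof}
Given $Z$, Lemmas~\ref{unif} and~\ref{add} yield $f\colon\R\to\R$ with $f(p)\notin\OD_{(Z,p)}$ for all $p$. Let $C=\{\langle p,f(p)\rangle\mid p\in\R\}$. If $C\not\le D$, then $D$ is determined by any real reducing $\R\setminus D$ to $C$. So $\{D\mid C\not\le D\}$ is small.

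For (1), if $p$ reduced $C$ to an $\OD_Z$ set, then $C$ and hence $f(p)$ would be $\OD_{(Z,p)}$.

For (2), take $Z$ to be a surjection $\rho\colon\R\to\gamma$. It suffices to show that $C\not\le\rho^{-1}[Y]$ for every $Y\subseteq\gamma$. Suppose that $p$ is such a reduction. By Lemma~\ref{add}, for each $x$ there is a least ordinal $\alpha(x)$ whose $\rho$-preimage has positive $\mu^p_{\langle p,x\rangle}$-measure. Then $\alpha(x)\in Y$ if and only if $x=f(p)$. So $\{f(p)\}$ is a fiber of the $\OD_{(Z,p)}$ function $\alpha$, and $f(p)$ is $\OD_{(Z,p)}$, a contradiction.
\end{proof}

\section{$\BlADR$ and generic points}\label{sec:generic}

In this section, we assume $\BlADR$ and show that suitably generic limits of definable subsets of a set $X$ belong to $X$.

\subsection{Banach--Mazur games}

Let $M$ be a nonempty small set and $Y\subseteq M^\omega$. Given $d_0\in M^{<\omega}$ and a surjection $\psi\colon\R\to M^{<\omega}\setminus\{\emptyset\}$, consider the game with moves $r_0,r_1,\ldots$ which II wins if
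\[
d_0\cat\psi(r_0)\cat\psi(r_1)\cat\cdots\in Y.
\]
We say that $d\in M^{<\omega}$ \emph{forces} $Y$ if II has an optimal strategy in this game for some $\psi$ and some initial segment $d_0$ of $d$. This relation is definable from $M$, and it is preserved when $d$ is extended.

\begin{Lem}\label{decide}
Every $d\in M^{<\omega}$ has an extension which forces $Y$ or forces $M^\omega\setminus Y$.
\end{Lem}

\begin{proof}
Fix $\psi$. If $d$ does not force $Y$, then I has an optimal strategy in the game starting at $d$. Let $r$ be a first move to which it gives positive probability. The rest of the strategy shows that $d\cat\psi(r)$ forces $M^\omega\setminus Y$.
\end{proof}

Suppose that we are building $e\in M^\omega$ by finite extensions, and that the part built so far forces $Y$, as witnessed by $d_0$, $\psi$, and a strategy $\tau$. To \emph{secure} $Y$ is to reserve infinitely many later steps for the following action. Append some element of $M$. Choose $r$ such that $\psi(r)$ is everything appended since the last move of $\tau$ (the first time, everything after $d_0$). Treat $r$ as a move of I, draw the reply $r'$ from $\tau$, and append $\psi(r')$.

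By Lemma~\ref{sample}, $e\in Y$ almost surely. By bookkeeping, we may build countably many sequences at once, secure countably many sets along the way, and keep infinitely many steps for other tasks. Almost surely each sequence lies in all the sets secured for it, and \emph{we always pass to an outcome where this is so}. Mixed Banach--Mazur strategies are similarly interleaved in \cite[\S\,4]{IW}.

\subsection{Sound sequences}

Let $X$ be a nonempty subset of $\R$, or of a finite power of $\R$, which we identify with $\R$. A \emph{selector} for $X$ is a function $F$ which, given a code for a Borel set $B\subseteq\R\times\wp(\omega)$, picks a pair $(z,g)\in B$ with $z\in X$ if there is one, and also a pair $(z,g)\in B$ with $z\notin X$ if there is one. Selectors exist by Lemma~\ref{unif}.

Fix a selector $F$ and put $Z=(X,F)$. A \emph{condition} is a nonempty $\OD_Z$ subset of $X$. A \emph{cover} is an $\OD_Z$ set of conditions whose union is $X$. Let $M=M(X,F)$ consist of all conditions and all covers. By the two parts of Lemma~\ref{small}, $M$ is small.

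\begin{Def}\label{point}
Let $e\in M^\omega$. An \emph{$e$-point} is a pair $(z,G)$, where $G\subseteq\ran(e)$ is a set of conditions with $X\in G$, such that
\begin{enumerate}
\item any two members of $G$ intersect,
\item $G$ contains a member of each cover in $\ran(e)$, and
\item $z$ is in the closure of each member of $G$.
\end{enumerate}
We call $e$ \emph{sound} if $z\in X$ for every $e$-point $(z,G)$.
\end{Def}

The conditions are those of Vop\v{e}nka's forcing. The idea of using uniformization to make generic reals correct is Woodin's, and the next theorem takes the place of his strong $\infty$-Borel codes (see \cite[\S\,5]{IW}).

\begin{Thm}\label{sound}
Some $d\in M^{<\omega}$ forces the set of sound sequences.
\end{Thm}

\begin{proof}
Call an $\OD_Z$ function $G$ on $M^\omega$ a \emph{name} if each $G(e)$ is either empty or the second coordinate of an $e$-point. We write ``$c\in G$'' for the set $\{e\mid c\in G(e)\}$, and ``$c\notin G$'' for its complement. We say that $d$ \emph{controls} a condition $b$ for $G$ if, for every condition $c\subseteq b$, some extension of $d$ forces ``$c\in G$''.

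\begin{Claim}\label{control}
If $G$ is a name and $d$ forces ``$c\in G$'', then $d$ controls some condition $b\subseteq c$ for $G$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{control}]
Suppose not. Let $D$ be the set of conditions $b$ such that $b\cap c=\emptyset$ or no extension of $d$ forces ``$b\in G$''. Then $D$ is $\OD_Z$, and every condition has a subset in $D$. So $X\setminus\bigcup D$ cannot be a condition, which means that $D$ is a cover.

Build $e$ extending $d\cat(D)$, and secure ``$c\in G$''. For each $b\in D$ which intersects $c$ and appears in $e$, extend at some step so as to force ``$b\notin G$'', and secure this set. Such an extension exists by Lemma~\ref{decide} and the definition of $D$. In the end $c\in G(e)$, so $G(e)$ contains some $b\in D\cap\ran(e)$, and $b$ intersects $c$. But we secured $b\notin G(e)$, a contradiction.
\end{proof}

The selector provides names as follows. For a condition $c$ and $e\in M^\omega$, let
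\[
B(e,c)=\{(z,g)\in\R\times\wp(\omega)\mid (z,e[g])\text{ is an $e$-point and }c\in e[g]\}.
\]
This set is Borel, and Definition~\ref{point} gives a code for it explicitly from $e$ and $c$. Let $G^c_{\mathrm{in}}(e)=e[g]$, where $(z,g)$ is the pair with $z\in X$ which $F$ picks for this code, and let $G^c_{\mathrm{in}}(e)=\emptyset$ if there is no such pair. Define $G^c_{\mathrm{out}}$ likewise, with $z\notin X$. Both are names.

Suppose that the theorem fails, and put $G_0=G^X_{\mathrm{out}}$. The set of unsound sequences is ``$X\in G_0$'', so by Lemma~\ref{decide} some $d_0$ forces it. By Claim~\ref{control}, $d_0$ controls some $b_0$ for $G_0$. Put $G_1=G^{b_0}_{\mathrm{in}}$.

No sequence forces ``$b_0\notin G_1$''. Otherwise, fix $x\in b_0$ and build $e$, securing this set, so that $\ran(e)$ contains $X$, $b_0$, and, for each cover in $\ran(e)$, a member of that cover containing $x$. Then $x$, together with the conditions in $\ran(e)$ that contain $x$, is an $e$-point. Since $x\in b_0\subseteq X$, we get $b_0\in G_1(e)$, a contradiction. So some $d_1$ forces ``$b_0\in G_1$'', and it controls some $b_1\subseteq b_0$ for $G_1$.

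We now extend $d_0$ and $d_1$ to sequences $e_0$ and $e_1$ in alternating rounds. At the start of round $n$, with $i=n\bmod 2$, the current part of $e_i$ controls $b_n$ for $G_i$, and the current part of $e_{1-i}$ controls $b_{n+1}\subseteq b_n$ for $G_{1-i}$. Only $e_i$ is extended in this round. Choose a condition $c_n\subseteq b_{n+1}$ of diameter at most $2^{-n}$. Extend $e_i$ to force ``$c_n\in G_i$'', and secure this set. Then perform one reserved step for each set secured so far for $e_i$. The resulting sequence still forces ``$c_n\in G_i$'', so by Claim~\ref{control} it controls some $b_{n+2}\subseteq c_n$ for $G_i$. This ends the round.

In the end $c_n\in G_i(e_i)$ whenever $i=n\bmod 2$. So there are $e_i$-points $(z_i,G_i(e_i))$ with $z_0\notin X$ and $z_1\in X$. The sets $c_n$ decrease, so both $z_0$ and $z_1$ lie in the closure of every $c_n$. Hence $z_0=z_1$, a contradiction.
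\end{proof}

Let $\theta(X)$ be the least order type of $M(X,F)$ under the canonical wellorder of $\OD_{(X,F)}$, as $F$ ranges over the selectors for $X$. This is a small ordinal. Put $\theta(\emptyset)=0$.

\section{$\BlADR$ and ranks of trees}\label{sec:ranks}

In this section, we prove a bound of Kunen--Martin type. The pigeonhole argument on ranks is modeled on the classical proofs of boundedness in infinitary logic. If $S$ is a tree and no infinite branch passes through $s\in S$, then $\rk(s)$ is defined as the supremum of $\rk(t)+1$ over the immediate successors $t$ of $s$.

\begin{Thm}\label{bound}
Assume $\BlADR$. Let $S$ be a tree on $\R$ with levels $S_n=S\cap\R^n$, and let $\gamma$ be an infinite ordinal with $\theta(S_n)\le\gamma$ for all $n\ge1$. If no infinite branch of $S$ passes through $s\in S$, then $\rk(s)<\gamma^+$.
\end{Thm}

\begin{proof}
Suppose that $\rk(s)\ge\gamma^+$. Then all levels are nonempty. For $n\ge1$, choose a selector $F_n$ for $S_n$ such that $M_n=M(S_n,F_n)$ has order type at most $\gamma$. Let $Z=(S,s,(F_n)_{n\ge1})$ and $\delta=(\gamma^+)^{\HOD_Z}$. Then $\delta\le\gamma^+$, and every $\OD_Z$ function from $\gamma$ to $\delta$ is bounded.

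Call an $\OD_Z$ set $W$ of nodes extending $s$ \emph{large} if $\{\rk(t)\mid t\in W\}\cap\delta$ is cofinal in $\delta$. We have:
\begin{enumerate}[(i)]
\item If a large set is the union of an $\OD_Z$ sequence of length at most $\gamma$, then some term of the sequence is large.
\item If $W$ is large, then so is the set of immediate successors of members of $W$.
\end{enumerate}
Here (i) follows from the choice of $\delta$, and (ii) holds because a node of rank greater than $\alpha$ has an immediate successor of rank at least $\alpha$. Every ordinal below $\delta$ is the rank of an extension of $s$, so by (i) some level contains a large set.

We build sequences $e_n\in M_n^\omega$ and sets $G_n\subseteq\ran(e_n)$ for all $n\ge1$, while maintaining a large set $W$ contained in a single level. By Theorem~\ref{sound}, we can begin each $e_n$ with a sequence forcing soundness, and secure soundness. We append $S_n$ to $e_n$ and put it in $G_n$. In the steps not reserved, we carry out the following tasks by bookkeeping.
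\begin{enumerate}[(a)]
\item For each $k$, use (ii) to move $W$ to a level beyond $k$. Then use (i) to shrink it so that its members agree on the first $k$ bits of every coordinate.
\item For each $n$ and each cover $D$ appearing in $e_n$, wait until $W$ is at a level beyond $n$. By (i), there is $b\in D$ such that $\{t\in W\mid t\res n\in b\}$ is large. Replace $W$ by this set, append $b$ to $e_n$, and put $b$ in $G_n$.
\end{enumerate}
In (b), fact (i) applies because $D\subseteq M_n$ has an $\OD_Z$ enumeration of length at most $\gamma$.

Pick $t_k$ in the $k$th value of $W$. By (a), the $t_k$ converge coordinatewise to some $x\in\R^\omega$ extending $s$. If $b\in G_n$, then $t_k\res n\in b$ for all sufficiently large $k$. So the members of $G_n$ intersect pairwise and have $x\res n$ in their closures. By (b), $(x\res n,G_n)$ is therefore an $e_n$-point. Since $e_n$ is sound, $x\res n\in S_n$. Thus $x$ is an infinite branch through $s$, a contradiction.
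\end{proof}

\section{$\BlADR$ and Suslin sets}\label{sec:Suslin}

In this section, we prove the following:

\begin{Thm}\label{Suslin}
Assume $\BlADR$. Then every $A\subseteq\R$ is Suslin.
\end{Thm}

We will compare two sets by Lemma~\ref{Wadge}. One is a set $\IF$ of codes for illfounded trees on an ordinal. The other is a set $A^*$ whose $p$th section is a copy of $A$, placed on a closed set where the $p$th reduction behaves well. Theorem~\ref{bound} will exclude one outcome of the comparison, and the other will make $A$ Suslin. The use of trees coded level by level, and of perfect sets adapted to the opponent's strategy, comes from Becker~\cite{Be}.

\begin{proof}
Let $\mathcal K$ be the Polish space of closed subsets of $\R$. For uncountable $K\in\mathcal K$, let $h_K\colon\R\to K$ be the continuous injection obtained by following the splitting nodes of the perfect kernel of $K$. Put
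\[
B=\Bigl\{(x,K_0,K_1,\ldots)\in\R\times\mathcal K^\omega \Bigm| K=\bigcap_nK_n\text{ is uncountable and }x\in h_K[A]\Bigr\}.
\]
Fix a surjection $w\mapsto(y_w,\nu_w)$ from $\R$ onto $\R\times\Prob(\R\times\mathcal K^\omega)$.

Using $\DC$, we will choose infinite small ordinals $\gamma_0\le\gamma_1\le\cdots$, surjections
\[
\rho_n\colon\R\to\gamma_n,\qquad \pi_n\colon\R\to\wp(\gamma_0\times\cdots\times\gamma_n),
\]
and functions $H_n\colon\R\to\mathcal K$. A real $y$ then codes the tree
\[
T(y)=\{\eta\mid \eta\res(i+1)\in\pi_i((y)_i)\text{ for all }i<\mathrm{lh}(\eta)\}
\]
of finite sequences of ordinals. Its nodes of length at most $n$ depend only on $y$ and the choices with index below $n$.

Suppose that the choices with index below $n$ have been made. Put
\[
J_n(\langle p,x\rangle)=(x,H_0(p),\ldots,H_{n-1}(p)).
\]
Let $S_{n+2}$ be the set of $(q,w,v_0,\ldots,v_{n-1})\in\R^{n+2}$ such that
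\begin{enumerate}[(a)]
\item $\nu_w(B)=1$,
\item the marginal of $\nu_w$ on $\R\times\mathcal K^n$ is $(J_n)_*\mu^q_{y_w}$, and
\item $(\rho_0(v_0),\ldots,\rho_{n-1}(v_{n-1}))\in T(y_w)$.
\end{enumerate}
Choose an infinite small $\gamma_n$ which is at least $\theta(\R)$, $\theta(S_{n+2})$, and all earlier $\gamma_i$. Choose $\rho_n$, and choose $\pi_n$ by Lemma~\ref{small}.

It remains to choose $H_n$. For $p\in\R$ and $u=(u_0,\ldots,u_n)$, where each $u_i$ is a finite subset of $\gamma_i$, let
\[
E^p_u=\Bigl\{x \Bigm| \mu^p_{\langle p,x\rangle}\bigl(\{y\mid T(y)\text{ meets }u_0\times\cdots\times u_n\}\bigr)\ge\tfrac12\Bigr\}.
\]
These $u$ form a wellorderable set. So for each $p$, the Lebesgue density theorem and Lemma~\ref{add} show that $\lambda$-almost every $x$ satisfies, for all such $u$ simultaneously,
\begin{equation}\label{density}
\lim_{k\to\infty}2^k\lambda\bigl(E^p_u\cap[x\res k]\bigr)=
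\begin{cases}1&\text{if }x\in E^p_u,\\0&\text{if }x\notin E^p_u.\end{cases}
\end{equation}
By Lemma~\ref{unif}, choose $H_n$ so that each $H_n(p)$ is a closed set of such $x$ with measure greater than $1-2^{-n-2}$. This ends the recursion.

Let $\gamma=\sup_n\gamma_n$ and $J(\langle p,x\rangle)=(x,H_0(p),H_1(p),\ldots)$, and put
\[
A^*=J^{-1}[B],\qquad \IF=\{y\mid T(y)\text{ is illfounded}\}.
\]

\begin{Claim}\label{noreduction}
$\R\setminus\IF\not\le A^*$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{noreduction}]
Suppose that $q$ is such a reduction, so that
\begin{equation}\label{red}
T(y)\text{ is wellfounded}\iff (J_*\mu^q_y)(B)=1.
\end{equation}
With $S_0=\{\emptyset\}$ and $S_1=\R$, the sets $S_n$ are the levels of a tree $S$, and $\theta(S_n)\le\gamma$ for $n\ge1$. Suppose that $(q,w,v_0,v_1,\ldots)$ were a branch of $S$. A probability on a countable product is determined by its finite marginals, so (b) gives $\nu_w=J_*\mu^q_{y_w}$. By (a) and \eqref{red}, $T(y_w)$ is wellfounded, whereas (c) gives a branch of it. So there is no such branch, and Theorem~\ref{bound} shows that the node $(q)$ has some rank $\alpha<\gamma^+$.

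Fix an injection $\iota\colon\alpha\to\gamma$. A \emph{block} for $\beta<\alpha$ is a sequence $(k,0,\ldots,0,\iota(\beta))$ with $k$ zeros in the middle, where $k<\omega$ and $\iota(\beta)<\gamma_k$. Consider the tree of initial segments of concatenations of blocks for strictly decreasing ordinals. It is wellfounded of rank at least $\alpha$, and its entries in place $i$ are below $\gamma_i$. So it equals $T(y)$ for some $y$.

Take $w$ with $(y_w,\nu_w)=(y,J_*\mu^q_y)$. Then (a) holds by \eqref{red}, and (b) holds for all $n$. Since the $\rho_i$ are onto, the rank of $(q,w)$ in $S$ is that of $T(y)$, which is at least $\alpha$. This is impossible, as $(q,w)$ is a successor of $(q)$.
\end{proof}

By Lemma~\ref{Wadge}, some $p$ reduces $A^*$ to $\IF$. Let $K=\bigcap_nH_n(p)$. It has positive measure, so $h=h_K$ is defined, and
\begin{equation}\label{copy}
z\in A\iff\langle p,h(z)\rangle\in A^*.
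\end{equation}

\begin{Claim}\label{finite}
For every $x$, we have $\langle p,x\rangle\in A^*$ if and only if there are finite sets $u_i\subseteq\gamma_i$ $(i<\omega)$ such that $x\in E^p_{(u_0,\ldots,u_n)}$ for all $n$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{finite}]
Let $y$ be distributed according to $\mu^p_{\langle p,x\rangle}$. If $\langle p,x\rangle\in A^*$, then almost surely $T(y)$ has a leftmost branch $\ell_y$. By Lemma~\ref{add}, there are finite sets $u_i\subseteq\gamma_i$ such that $\ell_y(i)\notin u_i$ has probability less than $2^{-i-2}$. These sets are as required.

Conversely, given such sets, the events ``$T(y)$ meets $u_0\times\cdots\times u_n$'' decrease with $n$ and have probability at least $1/2$. By K\"onig's lemma, their intersection is contained in $\IF$. So $\IF$ is not null, and $\langle p,x\rangle\in A^*$.
\end{proof}

Since $h(z)\in K$, we can combine \eqref{density}, \eqref{copy}, and Claim~\ref{finite}. They show that $z\in A$ if and only if there is a sequence $(u_n,m_n)_{n<\omega}$, with $u_n\subseteq\gamma_n$ finite and $m_n<\omega$, such that
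\[
(\forall n)(\forall k\ge m_n)\quad 2^k\lambda\bigl(E^p_{(u_0,\ldots,u_n)}\cap[h(z)\res k]\bigr)>\tfrac12 .
\]
For fixed $n$ and $k$, the requirement depends on only finitely many bits of $z$ and finitely many terms of the sequence. So the whole condition is closed. The pairs $(u_n,m_n)$ range over a wellorderable set, and hence $A$ is Suslin.
\end{proof}

\section{The equivalence of $\ADR$ and $\BlADR$}\label{sec:equiv}

In this section, we turn optimal strategies into winning ones. We follow the proof of Moschovakis' third periodicity theorem \cite[6E]{Mo}. The idea of running that proof with mixed strategies is due to Martin, Neeman, and Vervoort~\cite{MNV}, and uniformization lets us apply it to real moves.

\begin{proof}[Proof of Theorem~\ref{main}]
A winning strategy, viewed as a mixed strategy with Dirac values, is optimal. So $\ADR$ implies $\BlADR$.

Assume $\BlADR$. It suffices to show that whenever I has an optimal strategy $\sigma$ for a set $A\subseteq\R^\omega$, I has a winning strategy. The case of II reduces to this by adding a dummy first move and complementing the payoff.

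By Theorem~\ref{Suslin}, $A$ is the projection of a closed set $C\subseteq\R^\omega\times\kappa^\omega$. For $x\in A$, let $\ell(x)$ be the lexicographically least $f$ with $(x,f)\in C$, and put $\varphi_k(x)=\ell(x)\res k$. For $x\notin A$, put $\varphi_k(x)=\infty$. The values of $\varphi_k$ are wellordered lexicographically, with $\infty$ on top.

For positions $s,t$ of length $2k+1$, let $\mathcal G(s,t)$ be the following real game, in which Challenger and Defender extend $s$ to a run $x$ and $t$ to a run $y$. In each round,
\begin{enumerate}
\item Challenger adds a move of II to $x$,
\item Defender adds a move of II to $y$,
\item Challenger adds a move of I to $y$, and
\item Defender adds a move of I to $x$.
\end{enumerate}
Defender wins if $\varphi_k(x)\le\varphi_k(y)$.

\begin{Claim}\label{best}
Every position $r$ of length $2k$ has a one-move extension $s$ such that Defender has an optimal strategy in $\mathcal G(s,t)$ for all one-move extensions $t$ of $r$.
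\end{Claim}

\begin{proof}[Proof of Claim~\ref{best}]
Otherwise $\BlADR$ and $\DC$ give one-move extensions $s_0,s_1,\ldots$ of $r$ and optimal strategies $\tau_i$ for Challenger in $\mathcal G(s_i,s_{i+1})$. We extend each $s_i$ to a run $x_i$, so that $(x_i,x_{i+1})$ is played according to $\tau_i$. In each round, first every $\tau_i$ adds a move of II to $x_i$. Then every $\tau_i$ adds a move of I to $x_{i+1}$, and a fixed move of I is added to $x_0$. The moves on $x_i$ and $x_{i+1}$ not made by $\tau_i$ count as Defender's moves in the $i$th game.

Each draw requires only finitely many earlier draws, so the draws can be arranged in a random construction of length $\omega$. By Lemma~\ref{sample}, almost surely $\varphi_k(x_0)>\varphi_k(x_1)>\cdots$, which is impossible.
\end{proof}

By Lemma~\ref{unif}, player I has a pure strategy which always moves to an extension as in Claim~\ref{best}. Let $x$ be any run following it. We show that $x\in A$ by a random construction of runs $x_0,x_1,\ldots$, which begins by drawing the first move of $x_0$ from $\sigma$.

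At the start of stage $k$, each of $x_0,\ldots,x_k$ has $2k+1$ moves, and the current part $t_k$ of $x_k$ extends $x\res 2k$. Begin $x_{k+1}$ with $x\res(2k+1)$. Let game $k$ be $\mathcal G(x\res(2k+1),t_k)$, played on the pair $(x_{k+1},x_k)$, and choose an optimal strategy for Defender in it. Now play one round of each of the games $0,\ldots,k$, as follows.
\begin{itemize}
\item Add the move $x(2k+1)$ of II to $x_{k+1}$.
\item For $j=k,\ldots,0$, treat the move of II just added to $x_{j+1}$ as Challenger's move in game $j$, and draw Defender's reply on $x_j$.
\item Draw the next move of I on $x_0$ from $\sigma$.
\item For $j=0,\ldots,k$, treat the move of I just added to $x_j$ as Challenger's move in game $j$, and draw Defender's reply on $x_{j+1}$.
\end{itemize}
This brings us to the start of stage $k+1$.

By Lemma~\ref{sample}, there is an outcome in which $x_0\in A$ and $\varphi_k(x_{k+1})\le\varphi_k(x_k)$ for all $k$. Then every $x_k$ is in $A$. For each $n$, the sequence $(\ell(x_k)\res n)_{k\ge n}$ is lexicographically nonincreasing, hence eventually constant. So $\ell(x_k)$ converges to some $f\in\kappa^\omega$. Also $x_k$ converges to $x$, because it extends $x\res2k$. Since $C$ is closed, $(x,f)\in C$. Thus $x\in A$, and the pure strategy is winning.
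\end{proof}

\section{Questions}

Our argument leaves both questions of~\cite{IW} unanswered.

\begin{Q}[Martin]
Does $\BlAD$ imply $\AD$?
\end{Q}

The proof above relies on uniformization, which $\BlAD$ does not provide.

\begin{Q}[Ikegami and Woodin]
Can $\DC$ be weakened to countable choice for sets of reals in Theorem~\ref{main}?
\end{Q}

The recursion in \S\,\ref{sec:Suslin} chooses an $\omega$-sequence of functions on the reals, and so it uses more than dependent choice for reals.

\end{document}
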